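\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\boldsymbol{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A SHORT PROOF OF MIGNOT'S THEOREM\\ ON POINTS OF BOUNDED HEIGHT\\ ON TORIC HYPERSURFACES}
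\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mignot's theorem that smooth hypersurfaces in certain toric varieties of Picard rank $2$ satisfy the Batyrev--Manin conjecture, with Peyre's constant. The proof rests on a Weyl inequality that is uniform in the shape of the box, so that the circle method is applied only once. It needs weaker hypotheses than the original: Birch's condition for the total degree suffices.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix integers $1\le r\le m\le n$, put $N=n+2$, and write the points of $\Aff^N$ as $t=(x,y,z)$, with $x=(x_0,\dots,x_r)$, $y=(y_{r+1},\dots,y_m)$ and $z=(z_{m+1},\dots,z_{n+1})$. Let $\mathbf{G}_{\mathrm m}^2$ act by
\[ \lambda\cdot t=(\lambda_1x,\ \lambda_1\lambda_2y,\ \lambda_2z). \]
The quotient $X$ of $X_0=\{x\ne0,\ (y,z)\ne0\}$ is a smooth projective toric variety of dimension $n$ and Picard rank $2$. Let $F\in\ZZ[t]$ satisfy
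\[ F(\lambda\cdot t)=\lambda_1^{d_1}\lambda_2^{d_2}F(t),\qquad d_1\ge2,\quad d_2\ge1, \]
and suppose that it defines a smooth hypersurface $Y\subset X$. Put
\[ D=d_1+d_2,\qquad \beta_1=m+1-d_1,\qquad \beta_2=n-r+1-d_2. \]
A rational point of $Y$ has exactly four representatives $t\in\ZZ^N$ with $\gcd(x)=\gcd(y,z)=1$. With $|\cdot|$ the maximum norm, its anticanonical height is
\[ H=H_1^{\beta_1}H_2^{\beta_2},\qquad H_1(t)=|x|,\qquad H_2(t)=\max\bigl(|y|/|x|,\ |z|\bigr). \]
For a Zariski open set $U\subset Y$, let $\cN_U(B)$ count the points of $U(\QQ)$ of height at most $B$. Finally, define in $\CC^N$
\[ V_1^*=\{\nabla_{x,y}F=0\},\qquad V_2^*=\{\nabla_{y,z}F=0\},\qquad \sigma=N-\max_i\dim V_i^*. \]
Mignot \cite{Mi1} proved that, for a suitable $U$,
\begin{equation}\label{eq:main}
\cN_U(B)=C_H(Y)\,B\log B+O(B),
\end{equation}
where $C_H(Y)$ is Peyre's constant \cite{Pe}. He assumes that $r\ge6d_1-3$ and that $\sigma$ exceeds a threshold lying between $7(D-1)2^{D-2}$ and $13d_2D2^D$. We shall prove \eqref{eq:main} under the weaker conditions
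\begin{equation}\label{eq:hyp}
\sigma>(D-1)2^D,\qquad r>2d_1,
\end{equation}
which are in force from now on. The result (Theorem~\ref{thm}) holds for all sufficiently small non-empty $U$, including Mignot's.

The proof in \cite{Mi1} adapts Schindler's treatment of biprojective hypersurfaces \cite{S1,S2}, which builds on Birch \cite{Bi}. It counts the points with $H_1\le P_1$ and $H_2\le P_2$ by four applications of the circle method, one for $\log P_1\asymp\log P_2$ and three on fibres, and by a lattice point count when $d_2=1$. The main terms are then matched with one another and summed by the hyperbola method of Blomer and Br\"udern \cite{BB}. Mignot's sequel \cite{Mi2} follows the same plan in higher rank, and Pieropan and Schindler \cite{PS} have generalised the summation step. We keep from \cite{S2,Mi1} the idea of freezing the short variables, and the kind of open set that it requires. But we use it only inside an upper bound for one exponential sum. No asymptotic formula on a fibre is needed, so there are no main terms to match, and a dyadic decomposition replaces the hyperbola method.

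Section~2 describes the open set and the real density. In Section~3 we prove a Weyl inequality for multilinear forms. It is a version of the argument of \cite[\S\S3--4]{S1}, shortened by a convexity remark and arranged so as to lose no logarithm. Section~4 contains the key estimate, Proposition~\ref{prop:weyl}. We average over shifts in van der Corput's manner, as in \cite{BP}, but we shift $y$ by \emph{scalar products} of auxiliary vectors. This makes the leading form bihomogeneous in the ordinary sense, with no loss of codimension. (Yamagishi \cite{Ya} substitutes products of two variables in another problem, and Flores Galiote and Yeon \cite[\S1.1]{FY} point out that substituting powers in a weighted form can enlarge the singular locus.) In Section~5 we apply the circle method, and in Section~6 we sum over dyadic ranges. In Section~7 we perform the M\"obius inversion and identify the constant, along the lines of \cite{Pe} and \cite[\S8]{Mi1}. No result of \cite{Mi1,Mi2,S1,S2,BB} is used in the proof.

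\section{Preliminaries}

\subsection{Notation and classical facts}

We write $e(\theta)=e^{2\pi i\theta}$, and $\|u\|$ for the distance from a real vector $u$ to the nearest integer vector in the maximum norm. The empty set has infinite codimension. Implied constants may depend on $F$ and $U$. In this subsection and in Section~3 they depend only on dimensions and degrees. We use two classical facts.

\begin{itemize}
\item[(A)] A subvariety of $\CC^s$ of codimension at least $c$, defined by polynomials of bounded degree, has $O(R^{s-c})$ integer points of norm at most $R$, for $R\ge1$. See \cite[proof of Theorem~3.1]{Br}.
\item[(B)] Let $\Lambda$ be a lattice of rank $s$ in $\RR^s$, with successive minima $\rho_i$, and let $n_\Lambda(Z)$ count its points of norm at most $Z$. Then $n_\Lambda(Z)\asymp\prod_i\max(1,Z/\rho_i)$ \cite[Lemma~12.4]{Da}. Also $\prod_i\rho_i\asymp\det\Lambda$ (Minkowski), and the minima of the dual lattice $\Lambda^*$ satisfy $\rho^*_{s+1-i}\asymp1/\rho_i$ (Mahler) \cite[Chapter~VIII]{Ca}.
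\end{itemize}
The three parts of (B) combine to give
\begin{equation}\label{eq:dual}
n_\Lambda(Z)\asymp Z^s(\det\Lambda)^{-1}\,n_{\Lambda^*}(1/Z).
\end{equation}

\subsection{The open set}\label{ss:open}

The varieties $V_1^*$ and $V_2^*$ contain the origin and are given by $m+1$ and $n-r+1$ equations. Hence $\sigma\le\min(m+1,n-r+1)$, and so $\beta_1,\beta_2\ge2$. The polynomial $F$ is absolutely irreducible: if $F=F_1F_2$ non-trivially, both factors would vanish at the origin, and $\{F_1=F_2=0\}\subset V_1^*$ would force $\sigma\le2$. By Euler's identity and the smoothness of $Y$, the gradient $\nabla F$ vanishes nowhere on $X_0$.

Let $V_{1,z}^*\subset\CC^{m+1}$ be the fibre of $V_1^*$ over $z$, and let $V_{2,x}^*\subset\CC^{n-r+1}$ be the fibre of $V_2^*$ over $x$. Put
\[ \cA_1=\{z:\codim V_{1,z}^*\ge\sigma/2\},\qquad \cA_2=\{x:\codim V_{2,x}^*\ge\sigma/2\}. \]

\begin{lemma}\label{lem:open}
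Each $\cA_i$ is Zariski open and stable under scaling, and its complement has codimension greater than $\sigma/2$.
\end{lemma}
\begin{proof}
The fibres are defined by homogeneous equations, so their dimension is upper semicontinuous. Stability follows from that of $V_i^*$ under the torus. If the complement of $\cA_i$ has codimension $c<\infty$, the part of $V_i^*$ above it has codimension less than $c+\sigma/2$ in $\CC^N$. Thus $c+\sigma/2>\sigma$.
\end{proof}

The hypersurface $F=0$ is irreducible and is not a hyperplane. So the open set $Y^\circ\subset Y$ defined by
\[ x\in\cA_2,\qquad z\in\cA_1,\qquad z\ne0 \]
is not empty. We fix a non-empty open set $U\subset Y^\circ$, and write $U_0\subset Y_0\subset X_0$ for the inverse images of $U$ and $Y$.

\subsection{The real density}

For a place $v$ of $\QQ$, let $\omega_v=|dt/dF|_v$ be the Leray measure on $Y_0(\QQ_v)$. We regard it as a measure on $X_0(\QQ_v)$. The action of $\lambda$ multiplies it by $|\lambda_1|_v^{\beta_1}|\lambda_2|_v^{\beta_2}$. Over $\RR$ we have $H_i(\lambda\cdot t)=|\lambda_i|H_i(t)$, and the map $(H_1^{\beta_1},H_2^{\beta_2}):X_0(\RR)\to\RR_{>0}^2$ is proper. The image of $\omega_\infty$ is therefore a Radon measure that scales like Lebesgue measure in each coordinate. By uniqueness of Haar measure, there is a constant $J\ge0$ such that
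\begin{equation}\label{eq:J}
(H_1^{\beta_1},H_2^{\beta_2})_*\,\omega_\infty=J\,du_1\,du_2 .
\end{equation}

\section{First step}

\subsection{Geometry of numbers}

For a real $s'\times s$ matrix $L$, with transpose $L^\top$, put
\[ p_L(T,T')=T^{-s}\,\#\{u\in\ZZ^s: |u|\le T,\ \|Lu\|\le1/T'\}. \]
The next lemma is a variant of \cite[Lemma~3.1]{S1}, which extends Davenport's shrinking lemma to matrices that are not symmetric.

\begin{lemma}\label{lem:shrink}
If $1\le R\le\min(T,T')$, then
\[ p_L(T,T')\ll p_L(R,TT'/R)+p_{L^\top}(R,TT'/R). \]
\end{lemma}
\begin{proof}
As $(u,v)$ runs over $\ZZ^s\times\ZZ^{s'}$, the points
\[ \bigl(u/T,\ T'(Lu-v)\bigr)\qquad\text{and}\qquad\bigl(T(u-L^\top v),\ v/T'\bigr) \]
run over a lattice $\Lambda$ of determinant $T^{-s}(T')^{s'}$ and over its dual. Put $g(Z)=(ZT)^{-s}\prod_i\max(1,Z/\rho_i)$, where the $\rho_i$ are the minima of $\Lambda$. For $R/T\le Z\le T'/R$, fact (B) and \eqref{eq:dual} give
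\[ p_L(ZT,T'/Z)\asymp g(Z)\asymp p_{L^\top}(T'/Z,ZT). \]
Now $\log g$ is a convex function of $\log Z$, so $g(1)\le g(R/T)+g(T'/R)$.
\end{proof}

\subsection{A Weyl inequality for multilinear forms}

Let $d\ge2$, and let $\Gamma(h_1,\dots,h_d)$ be a multilinear form on $\ZZ^{s_1}\times\dots\times\ZZ^{s_d}$. Its gradient with respect to the block $h_j$ is denoted by $\Gamma_j$; it does not depend on $h_j$.

By a \emph{random point of size $(T_1,\dots,T_d)$} we mean a tuple $h=(h_1,\dots,h_d)$ of independent random vectors of the following kind. For $i<d$, the vector $h_i$ is uniform on $\ZZ^{s_i}\cap[0,T_i]^{s_i}$. The vector $h_d$ is the sum of two independent uniform vectors in $\ZZ^{s_d}\cap[0,T_d]^{s_d}$; this is what avoids logarithms. Expectation is written $\EE$.

\begin{lemma}\label{lem:multi}
Suppose that $\Gamma$ has integer coefficients of size at most $A$, and that each variety $\{\Gamma_j=0\}$ has codimension at least $c$. Let $\alpha\in\RR$, and let $f$ be a real polynomial such that no monomial of $f-\alpha\Gamma$ involves all $d$ blocks. Let $h$ be a random point of size $T=(T_1,\dots,T_d)$, and let $1\le R\le\min_iT_i$. Then one of the following holds:
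\begin{enumerate}
\item $\EE\,e(f(h))\ll R^{-c/2^{d-1}}$;
\item there is an integer $1\le q\ll AR^{d-1}$ with $\|q\alpha\|\le R^{d-1}/(T_1\cdots T_d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Counting integer vectors, put
\[ p_j(T)=\Bigl(\prod_{i\ne j}T_i^{-s_i}\Bigr)\,\#\{(u_i)_{i\ne j}: |u_i|\le T_i,\ \|\alpha\Gamma_j(u)\|\le1/T_j\}. \]
Let $h_i'$ be an independent copy of $h_i$, and let $\partial_ig$ denote $g$ minus its value with $h_i$ replaced by $h_i'$. Cauchy's inequality gives $|\EE\,e(g)|^2\le\EE\,e(\partial_ig)$. We apply this for $i=1,\dots,d-1$. Up to terms free of $h_d$, the polynomial $\partial_1\cdots\partial_{d-1}f$ equals $\langle\theta,h_d\rangle$, where
\[ \theta=\alpha\Gamma_d(h_1-h_1',\dots,h_{d-1}-h_{d-1}'). \]
Summing the geometric series in $h_d$, we get
\[ |\EE\,e(f)|^{2^{d-1}}\ll\EE\prod_{l=1}^{s_d}(1+T_d\|\theta_l\|)^{-2}. \]
Fix all the vectors except $h_1$, and reduce $\theta$ modulo $1$ to $[-\frac12,\frac12)^{s_d}$. Cover this set by the cubes $(\nu+[0,1)^{s_d})/T_d$, with $\nu\in\ZZ^{s_d}$. On the cube of index $\nu$ the product is $O(\prod_l(1+|\nu_l|)^{-2})$, which is summable over $\nu$. If two values of $h_1$ lead to the same cube, their difference $u_1$ satisfies $|u_1|\le T_1$ and $\|\alpha\Gamma_d(u_1,h_2-h_2',\dots)\|\le1/T_d$. Finally, $h_i-h_i'$ takes each value with probability at most $T_i^{-s_i}$. Hence
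\[ |\EE\,e(f)|^{2^{d-1}}\ll p_d(T). \]

Let $i\ne j$. When the other blocks are fixed, the linear maps $u_i\mapsto\alpha\Gamma_j$ and $u_j\mapsto\alpha\Gamma_i$ are transposes of each other. So Lemma~\ref{lem:shrink}, summed over the other blocks, gives
\[ p_j(T)\ll p_j(T')+p_i(T''), \]
where $T'$ and $T''$ come from $T$ on replacing $(T_i,T_j)$ by $(R,T_iT_j/R)$ and by $(T_iT_j/R,R)$ respectively. The product of the entries is unchanged. If $T_i>R$, then in both terms the number of entries exceeding $R$, not counting the entry named by the subscript of $p$, has dropped by one. After at most $d-1$ rounds we find an index $j$ with $p_d(T)\ll p_j(T^*)$, where $T_i^*=R$ for $i\ne j$ and $T_j^*=T_1\cdots T_d/R^{d-1}$.

If $\Gamma_j$ vanishes at every point counted by $p_j(T^*)$, then $p_j(T^*)\ll R^{-c}$ by (A), and the first assertion holds. Otherwise the second holds, with $q$ the absolute value of a non-zero coordinate of $\Gamma_j$ at such a point.
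\end{proof}

To bound the codimension of the cone $\{\Gamma_j=0\}$ we shall restrict it to a diagonal, as Birch does. This is justified by the affine dimension theorem: the codimension of a cone is at least that of its intersection with a linear subspace, measured in that subspace.

\section{Second step}

We now estimate the exponential sum attached to $F$. By \eqref{eq:hyp} we can fix $\eps>0$ such that
\[ \kappa=\frac{(1-\eps)\sigma}{(D-1)2^{D-1}}>2. \]
We also fix an integer $K\ge\max(N+1,\kappa/\eps)$. A \emph{weight} is a smooth function $w$ on $\RR^N$ supported in the compact set
\[ \cK=\{t\in X_0(\RR):\tfrac12\le H_1(t),H_2(t)\le4\}. \]
We write $|w|_K$ for the largest supremum norm of its derivatives of order at most $K$.

With the M\"obius inversion in view, we work on the lattices
\[ \Lambda_k=\ZZ^{r+1}\times k^{-1}\ZZ^{m-r}\times\ZZ^{n-m+1}\qquad(k=1,2,\dots), \]
all of which contain $\ZZ^N$. For $\PP=(P_1,P_2)$ with $P_1,P_2\ge1$, put
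\[ P=P_1^{d_1}P_2^{d_2},\quad \PP^\beta=P_1^{\beta_1}P_2^{\beta_2},\quad M=\min(P_1,P_2),\quad \cV=k^{m-r}\PP^\beta P. \]
There are $O(\cV)$ points $t\in\Lambda_k$ with $\PP^{-1}\cdot t\ll1$. Let $\chi(t)$ be the indicator function of the condition $z\in\cA_1$ if $P_2\le P_1$, and of the condition $x\in\cA_2$ if $P_1<P_2$. Thus $\chi$ restricts only the short variables. Define
\[ S(\alpha)=\sum_{t\in\Lambda_k}\chi(t)\,w(\PP^{-1}\cdot t)\,e(\alpha F(t)). \]
By Lemma~\ref{lem:open} and (A),
\begin{equation}\label{eq:chi}
\text{omitting $\chi$ changes $S(\alpha)$ by }O(|w|_K\cV M^{-\sigma/2}).
\end{equation}
For $Q>0$, let $\fM(Q)$ be the set of $\alpha\in\RR$ such that $\|q\alpha\|\le Q/P$ for some integer $1\le q\le Q$.

\begin{prop}\label{prop:weyl}
If $\alpha\notin\fM(Q)$, then $S(\alpha)\ll|w|_K\cV Q^{-\kappa}$, uniformly in $k$, $P_1$, $P_2$ and $Q$.
\end{prop}
\begin{proof}
By the trivial bound we may assume that $Q$ is large. Define $R$ by
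\[ R^{D-1}=Q^{1-\eps},\qquad\text{so that}\qquad Q^{-\kappa}=R^{-\sigma/2^{D-1}}. \]
Since $\alpha\notin\fM(Q)$,
\begin{equation}\label{eq:noq}
\text{no integer $1\le q\ll R^{D-1}$ satisfies }\|q\alpha\|\le R^{D-1}/P.
\end{equation}
Also $R\le\max(P_1,P_2)$. Otherwise $Q^2\ge R^D>P$, and Dirichlet's theorem would put $\alpha$ in $\fM(Q)$.

Let $\eta$ be a random vector in $\ZZ^N$ with $\PP^{-1}\cdot\eta\ll1$, and let $\Lambda'\subset\Lambda_k$ be a set with $\Lambda'+\eta=\Lambda'$ for every value of $\eta$. Then
\begin{equation}\label{eq:shift}
\sum_{t\in\Lambda'}w(\PP^{-1}\cdot t)e(\alpha F(t))\ll|w|_K\cV\,\sup_{t,\ell}\bigl|\EE\,e\bigl(\alpha F(t+\eta)+\ell(\eta)\bigr)\bigr|,
\end{equation}
where the supremum is over $t\in\Lambda'$ with $\PP^{-1}\cdot t\ll1$ and over real linear forms $\ell$. To see this, replace $t$ by $t+\eta$ and take the expectation; only $O(\cV)$ values of $t$ contribute. Then apply Fourier inversion to $w$, noting that $\int|\widehat w|\ll|w|_K$. The choice of $\eta$ will depend on the size of $R$.

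\medskip\noindent\emph{First case: $R\le M$.}
By \eqref{eq:chi} we may omit $\chi$ and take $\Lambda'=\Lambda_k$. Introduce variables
\[ a=(a',a_{r+1},\dots,a_m),\qquad b=(b',b_{r+1},\dots,b_m), \]
where $a'$ has the length of $x$, $b'$ has the length of $z$, and each $a_l$ and $b_l$ is a vector of length $N$. Put
\[ \phi(a,b)=\bigl(a',\ (\langle a_l,b_l\rangle)_{r<l\le m},\ b'\bigr),\qquad G=F\circ\phi. \]
Since $\phi(\lambda_1a,\lambda_2b)=\lambda\cdot\phi(a,b)$, the form $G$ has degree $d_1$ in $a$ and degree $d_2$ in $b$. For fixed $t$, the polynomial $F(t+\phi(a,b))-G(a,b)$ has total degree less than $D$. So does $\ell(\phi(a,b))$, because $D\ge3$.

We have $\nabla_{a'}G=(\nabla_xF)\circ\phi$ and $\nabla_{a_l}G=((\partial F/\partial y_l)\circ\phi)\,b_l$. Hence
\[ \{\nabla_aG=0\}\subset\phi^{-1}(V_1^*)\cup\bigcup_l\{b_l=0\}. \]
All fibres of $\phi$ have codimension $N$, so $\phi^{-1}(V_1^*)$ has codimension at least $\sigma$. Each $\{b_l=0\}$ has codimension $N\ge\sigma$. Thus $\{\nabla_aG=0\}$ has codimension at least $\sigma$. Using $V_2^*$, we get the same for $\{\nabla_bG=0\}$.

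Now substitute $a=h_1+\dots+h_{d_1}$ and $b=h_{d_1+1}+\dots+h_D$, and let $\Gamma$ be the part of $G$ that is linear in every $h_i$. On the diagonal $h=(a,\dots,a,b,\dots,b)$, each $\Gamma_j$ is a non-zero constant times $\nabla_aG(a,b)$ or $\nabla_bG(a,b)$. So each $\{\Gamma_j=0\}$ has codimension at least $\sigma$. Let $h$ be a random point whose first $d_1$ sizes are $P_1$ and whose last $d_2$ sizes are $P_2$, and take $\eta=\phi(a,b)$. Lemma~\ref{lem:multi} applies to the expectation in \eqref{eq:shift}, with $d=D$, $c=\sigma$ and $A\ll1$. Its second alternative is excluded by \eqref{eq:noq}, and the first gives $O(Q^{-\kappa})$.

\medskip\noindent\emph{Second case: $P_2<R\le P_1$.}
Take $\Lambda'=\{t\in\Lambda_k:z\in\cA_1\}$. We shift $(x,y)$ only, by $h_1+\dots+h_{d_1}$, where $h$ is a random point of size $(P_1,\dots,P_1)$. For each $t=(x,y,z)$ in \eqref{eq:shift}, let $\Gamma$ be the multilinear part of $F(h_1+\dots+h_{d_1},z)$. Its coefficients are integers of size $O(P_2^{d_2})$. The cone $\{\Gamma_j=0\}$ meets the diagonal in $V_{1,z}^*$, so Lemma~\ref{lem:multi} applies with $d=d_1$ and $c=\sigma/2$. The second alternative would give
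\[ q\ll P_2^{d_2}R^{d_1-1}\le R^{D-1},\qquad \|q\alpha\|\le P_2^{d_2}R^{d_1-1}/P\le R^{D-1}/P, \]
contrary to \eqref{eq:noq}. The first gives $O(R^{-\sigma/2^{d_1}})$, which is $O(Q^{-\kappa})$ because $d_1\le D-1$.

\medskip\noindent\emph{Third case: $P_1<R\le P_2$.}
If $d_2\ge2$, argue as in the second case with $x$ and $z$ exchanged. If $d_2=1$, fix $x\in\cA_2$ with $x\ll P_1$. Then $F$ is a non-zero linear form in $(y,z)$, so some variable has a coefficient $\pm q$ with $1\le q\ll P_1^{d_1}\le Q^{1-\eps}$. As $\alpha\notin\fM(Q)$, we have $\|q\alpha\|>Q/P\ge Q^\eps/P_2$. Summing by parts $K$ times in that variable, with step $1$, improves the trivial bound by the factor $(P_2\|q\alpha\|)^{-K}\le Q^{-\kappa}$.
\end{proof}

\section{Third step}

We apply the circle method to
\[ N_k(w,\PP)=\sum_{t\in\Lambda_k,\ F(t)=0}\chi(t)\,w(\PP^{-1}\cdot t)=k^{-d_1}\int_{\RR/k^{d_1}\ZZ}S(\alpha)\,d\alpha. \]
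The second equality holds because $F(\Lambda_k)\subset k^{-d_1}\ZZ$. For a reduced fraction $\gamma=a/q$, the function $e(\gamma F(t))$ on $\Lambda_k$ is periodic modulo $qk^{d_1}\ZZ^N$. Let $A_k(\gamma)$ be its mean value, and put
\[ \fS_k=\sum_{\gamma\in\QQ/k^{d_1}\ZZ}A_k(\gamma),\qquad I(\theta)=\int_{\RR^N}w(t)e(\theta F(t))\,dt. \]

\begin{lemma}\label{lem:major}
For $\gamma=a/q$ and $\theta\in\RR$,
\[ S(\gamma+\theta/P)=\cV\Bigl(A_k(\gamma)I(\theta)+O\bigl(|w|_K\,qk^{d_1}(1+|\theta|)/M\bigr)\Bigr). \]
\end{lemma}
\begin{proof}
This is trivial if $qk^{d_1}>M$. Otherwise omit $\chi$, using \eqref{eq:chi}, and split $\Lambda_k$ into classes modulo $qk^{d_1}\ZZ^N$. Since $F(t)/P=F(\PP^{-1}\cdot t)$, each class gives a Riemann sum for $I(\theta)$ of mesh at most $qk^{d_1}/M$. The integrand has gradient $O(|w|_K(1+|\theta|))$.
\end{proof}

\begin{lemma}\label{lem:sing}
We have $A_k(a/q)\ll q^{-\kappa}$, so that $\fS_k$ converges absolutely and $\fS_k\ll k^{d_1}$. Moreover $I(\theta)\ll|w|_K(1+|\theta|)^{-2}$ and $\int_\RR I(\theta)\,d\theta=\int w\,d\omega_\infty$.
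\end{lemma}
\begin{proof}
Fix a weight with $I(0)=1$, and let $P_1=P_2\to\infty$. By Lemma~\ref{lem:major}, $S(a/q)/\cV$ tends to $A_k(a/q)$. Since $a/q\notin\fM(q/2)$ for large $P$, Proposition~\ref{prop:weyl} gives the first bound.

For any weight $w$, the function $I$ is the Fourier transform of the measure $F_*(w\,dt)$. As $F$ is a submersion near $\cK$, this measure has a smooth density, supported in a fixed interval, with $C^2$-norm $O(|w|_K)$ and with value $\int w\,d\omega_\infty$ at $0$. Integration by parts and Fourier inversion give the last two claims.
\end{proof}

\begin{prop}\label{prop:circle}
Let $\delta=\min(1,\kappa-2)/6$. For all $k$ and all $P_1,P_2\ge1$,
\[ N_k(w,\PP)=k^{m-r}\PP^\beta\Bigl(k^{-d_1}\fS_k\int w\,d\omega_\infty+O(|w|_Kk^{d_1}M^{-\delta})\Bigr). \]
\end{prop}
\begin{proof}
Put $Q=\frac12M^{1/6}$. As major arcs take the intervals $|\alpha-a/q|\le Q/P$, for reduced fractions with $q\le Q$. They are disjoint, since $2Q^3<P$, and they cover $\fM(Q)$. We measure errors in units of $|w|_K\cV/P=|w|_Kk^{m-r}\PP^\beta$.

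The set $\fM(Q')$ has measure $O({Q'}^2/P)$ in each unit interval, and equals $\RR$ for $Q'\ge P$. Apply Proposition~\ref{prop:weyl} on $\fM(2^{j+1}Q)\setminus\fM(2^jQ)$ for each $j\ge0$. This shows that the minor arcs contribute $O(\sum_j(2^jQ)^{2-\kappa})=O(Q^{2-\kappa})$ units to $N_k(w,\PP)$.

There are at most $k^{d_1}Q^2$ major arcs modulo $k^{d_1}$, so the error term of Lemma~\ref{lem:major} contributes $O(k^{d_1}Q^5/M)$ units. By Lemma~\ref{lem:sing}, completing the sum over $\gamma$ and the integral over $\theta$ costs $O(Q^{2-\kappa}+Q^{-1})$ units.
\end{proof}

\section{Fourth step}

We pass from weighted counts to
\[ N_{k,U}(B)=\#\{t\in\Lambda_k\cap U_0:H(t)\le B\}. \]
One smoothing will take care of both the height condition and the condition $t\in U_0$. Choose a real polynomial $E$ that vanishes on $Y_0\setminus U_0$ and is not divisible by $F$.

\begin{lemma}\label{lem:small}
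There is $c\in(0,1]$ such that $\omega_\infty\{t\in\cK:|E(t)|\le\rho\}\ll\rho^c$ for all $\rho>0$.
\end{lemma}
\begin{proof}
By compactness we may work near a point where some $\partial F/\partial t_j$ is non-zero. There $Y_0(\RR)$ is a graph over the other coordinates $t'$, and $\omega_\infty\ll dt'$. As $E$ and $F$ are coprime, the ideal $(E,F)$ contains a non-zero polynomial $g(t')$, which we may take to be non-constant. On our set $g(t')\ll\rho$. After a linear change of variables, $g$ is a constant times a polynomial that is monic in one variable. That variable must then lie within $O(\rho^{1/\deg g})$ of one of the $\deg g$ roots.
\end{proof}

\begin{prop}\label{prop:sum}
For all $k\ge1$ and $B>0$, with $\log^+B=\max(0,\log B)$,
\[ N_{k,U}(B)=k^{m-r}\bigl(k^{-d_1}\fS_kJ\,B\log^+B+O(k^{d_1}B)\bigr). \]
\end{prop}
\begin{proof}
On $\Lambda_k\cap U_0$ the vectors $x$ and $z$ are integral and non-zero, so $H_1,H_2\ge1$. We may therefore assume that $B\ge1$. The region $\{H_1,H_2\ge1,\ H\le B\}$ is the disjoint union of the sets $\PP\cdot\Omega$, where $P_1,P_2\in\{1,2,4,\dots\}$, $\PP^\beta\le B$, and
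\[ \Omega=\Omega_{\PP}=\{t\in X_0(\RR):1\le H_1,H_2<2,\ H\le B/\PP^\beta\}. \]

Fix $\PP$ and put $\rho=\frac1{10}M^{-\delta/(K+1)}$. Let $\Sigma_\rho\subset\cK$ be the $\rho$-neighbourhood of $\partial\Omega\cup(\Omega\cap\{E=0\})$. Convolve the indicator functions of $\Omega\setminus\Sigma_{\rho/2}$ and $\Omega\cup\Sigma_{\rho/2}$ with a bump function of radius $\rho/3$. This gives weights $w^-$ and $w^+$ that agree outside $\Sigma_\rho$ and satisfy
\[ 0\le w^-\le1_{\Omega\setminus\{E=0\}}\le1_\Omega\le w^+\le1,\qquad |w^\pm|_K\ll\rho^{-K}. \]
Since $U_0$ is stable under the torus and $\chi=1$ on $U_0$,
\[ N_k(w^-,\PP)\le\#(\Lambda_k\cap U_0\cap\PP\cdot\Omega)\le N_k(w^+,\PP). \]
The functions $H_1$, $H_2$, $H$ and $E$ are Lipschitz on $\cK$. So at each point of $\Sigma_\rho$, one of $H_i-1$, $H_i-2$, $H-B/\PP^\beta$ and $E$ is $O(\rho)$. By \eqref{eq:J} and Lemma~\ref{lem:small}, $\omega_\infty(\Sigma_\rho)\ll\rho^c$. As $\rho^{-K}M^{-\delta}\ll\rho$, Proposition~\ref{prop:circle} yields
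\[ \#(\Lambda_k\cap U_0\cap\PP\cdot\Omega)=k^{m-r}\bigl(k^{-d_1}\fS_k\,\omega_\infty(\PP\cdot\Omega)+O(k^{d_1}\PP^\beta\rho^c)\bigr). \]

Now sum over $\PP$. For each value of $M$, the sum of $\PP^\beta$ consists of two geometric progressions and is $O(B)$. The sum of $\rho^c$ over $M=1,2,4,\dots$ converges. Finally, by \eqref{eq:J},
\[ \sum_{\PP}\omega_\infty(\PP\cdot\Omega)=J\vol\{u_1,u_2\ge1:u_1u_2\le B\}=J(B\log B-B+1).\qedhere \]
\end{proof}

\section{Conclusion and interpretation of the constants}

\begin{prop}\label{prop:final}
Put $\fS=\sum_{k\ge1}\mu(k)k^{-r-1}\fS_k$. For $B\ge1$,
\[ \cN_U(B)=\frac{J\fS}{4\zeta(\beta_2)}\,B\log B+O(B). \]
\end{prop}
\begin{proof}
The integer points with $k\mid x$ and $l\mid(y,z)$ form the lattice $(k,l)\cdot\Lambda_k$. So M\"obius inversion gives
\[ 4\cN_U(B)=\sum_{k,l\ge1}\mu(k)\mu(l)\,N_{k,U}(Bk^{-\beta_1}l^{-\beta_2}). \]
Insert Proposition~\ref{prop:sum}, and use $\log^+(Bk^{-\beta_1}l^{-\beta_2})=\log B+O(\log kl)$ and $\fS_k\ll k^{d_1}$. The main term is as stated, and the error is
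\[ \ll B\sum_{k,l\ge1}k^{2d_1-r-1}l^{-\beta_2}\log(2kl)\ll B, \]
because $r>2d_1$ and $\beta_2\ge2$.
\end{proof}

It remains to recognise Peyre's constant. For a place $v$, define $H_{1,v}$, $H_{2,v}$ and $H_v$ by using $|\cdot|_v$ in the formulae for $H_1$, $H_2$ and $H$. Identify the chart $x_0z_{m+1}\ne0$ of $X$ with the set of points $s\in\Aff^N$ having $x_0=z_{m+1}=1$. Peyre's local measure on $Y(\QQ_v)$ is $\tau_v=H_v(s)^{-1}|ds/dF|_v$ on this chart, whose complement is a null set. For $t=\lambda\cdot s$ we have $dt=\pm\lambda_1^m\lambda_2^{n-r}\,d\lambda_1\,d\lambda_2\,ds$ and $F(t)=\lambda_1^{d_1}\lambda_2^{d_2}F(s)$. Hence
\begin{equation}\label{eq:tam}
d\omega_v(t)=H_v(t)\,\frac{d\lambda_1}{|\lambda_1|_v}\,\frac{d\lambda_2}{|\lambda_2|_v}\,d\tau_v(s).
\end{equation}

\subsection{The singular integral $J$}

By \eqref{eq:J}, $J$ is the measure of $\{H_1\le1,\ H_2\le1\}$. In \eqref{eq:tam} this region is given by $|\lambda_i|\le1/H_i(s)$. Integrating over $\lambda$, we obtain
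\begin{equation}\label{eq:real}
J=\frac4{\beta_1\beta_2}\,\tau_\infty(Y(\RR)).
\end{equation}

\subsection{The singular series $\fS$}

For $W\subset\ZZ_p^N$ put
\[ \nu_p(W)=\lim_{j\to\infty}p^j\vol\{t\in W:p^j\mid F(t)\}, \]
when the limit exists. Since $k^{d_1}F(x,y/k,z)=F(kx,y,z)$, the sum $\fS_k$ is the usual singular series of the integer polynomial $F(kx,y,z)$. It converges absolutely, so it is the product of its local densities. For squarefree $k$, the density at $p$ is $\nu_p(\ZZ_p^N)$ if $p\nmid k$, and $p^{r+1}\nu_p(\{p\mid x\})$ if $p\mid k$. Sum over the $k$ with no prime factor above $T$, and let $T\to\infty$. This gives
\[ \fS=\prod_p\nu_p(W_p'),\qquad W_p'=\{t\in\ZZ_p^N:p\nmid x\}. \]
Put $W_p=W_p'\setminus(1,p)\cdot W_p'$. By homogeneity, $\nu_p(W_p)=(1-p^{-\beta_2})\nu_p(W_p')$. The set $W_p$ is the compact open subset $\{H_{1,p}=H_{2,p}=1\}$ of $X_0(\QQ_p)$, on which $F$ is a submersion. So $\nu_p(W_p)=\omega_p(W_p)$, and \eqref{eq:tam} gives
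\begin{equation}\label{eq:padic}
\frac{\fS}{\zeta(\beta_2)}=\prod_p\omega_p(W_p)=\prod_p\Bigl(1-\frac1p\Bigr)^2\tau_p(Y(\QQ_p)).
\end{equation}

\subsection{Conclusion}

A local complete intersection ring that is regular in codimension at most $3$ is factorial \cite[XI, 3.14]{Gr}. A normal, positively graded domain over a field has the same class group as its local ring at the vertex \cite[\S10]{Fo}. Since $\sigma\ge5$, it follows that $\overline\QQ[t]/(F)$ is factorial. The complement of $Y_0$ in $\{F=0\}$ has codimension at least $2$. Hence the effective divisors on $Y_{\overline\QQ}$ correspond to the non-zero bihomogeneous elements of this ring, up to scalars. The bidegree therefore identifies $\Pic Y_{\overline\QQ}$ with $\ZZ^2$, with trivial Galois action, and the effective cone with $\RR_{\ge0}^2$. By adjunction, $-K_Y$ has class $(\beta_1,\beta_2)$. Thus
\[ \alpha(Y)=\int_{\RR_{\ge0}^2}e^{-\beta_1u_1-\beta_2u_2}\,du=\frac1{\beta_1\beta_2},\qquad \beta(Y)=\#H^1(\QQ,\Pic Y_{\overline\QQ})=1, \]
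and the convergence factors are $(1-1/p)^2$. By \eqref{eq:real} and \eqref{eq:padic}, Peyre's constant is
\[ C_H(Y)=\alpha(Y)\beta(Y)\,\tau_\infty(Y(\RR))\prod_p\Bigl(1-\frac1p\Bigr)^2\tau_p(Y(\QQ_p))=\frac{J\fS}{4\zeta(\beta_2)}. \]
With Proposition~\ref{prop:final}, this proves the following theorem.

\begin{thm}\label{thm}
Let $Y\subset X$ be a smooth hypersurface of bidegree $(d_1,d_2)$, with $d_1\ge2$ and $d_2\ge1$. Suppose that $r>2d_1$ and
\[ n+2-\max(\dim V_1^*,\dim V_2^*)>(d_1+d_2-1)2^{d_1+d_2}. \]
Then for every non-empty Zariski open set $U\subset Y^\circ$ and all $B\ge1$,
\[ \cN_U(B)=C_H(Y)\,B\log B+O(B), \]
where $C_H(Y)$ is Peyre's constant.
\end{thm}

\begin{rem}
We check that this contains the main theorem of \cite{Mi1}. First, $6d_1-3>2d_1$. Next, the threshold for $\sigma$ is defined in \cite[\S6]{Mi1} as a maximum involving two parameters $b_1,u_1\ge1$. One of its terms gives
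\[ \sigma>2^{D-2}(5b_1+2)(D-1)\ge7(D-1)2^{D-2}, \]
both for $d_2\ge2$ and for $d_2=1$. So \eqref{eq:hyp} holds.

Mignot's open set is defined by
\[ \codim V_{1,z}^*>\codim V_1^*-\mu,\qquad \codim V_{2,x}^*>\codim V_2^*-\lambda, \]
for certain integers $\lambda,\mu\ge2$. It meets $Y$, by the argument of Section~\ref{ss:open}. Here $\mu\le b_1d_1+d_2+2$, which is at most $\sigma/2$ by the bound above. If $d_2\ge2$, then $\lambda\le2(d_1+u_1d_2)$, and another term of the threshold gives $\sigma>2^{D-2}(d_1+u_1d_2)$. If $d_2=1$, then $\lambda=2d_1+1$ and $\sigma>14d_1$. In both cases $\lambda\le\sigma/2$. So his conditions imply $z\in\cA_1$ and $x\in\cA_2$.

Finally, the count in \cite[\S2.2]{Mi1} is set up inside the dense torus, where $z\ne0$. This condition is not repeated in \cite[\S6]{Mi1}, but it cannot be dropped. For example, take $m=n$ and $F=q_1(y)+z^2q_2(x)$, with $q_1,q_2$ non-degenerate quadratic forms in many variables and $q_1(y^*)=0$ for a primitive integer vector $y^*$. All the fibres have codimension at least $\sigma-1$. Yet the points $(x,y^*,0)$ have height $\asymp|x|^r$, so $\gg B^{1+1/r}$ of them have height at most $B$. Theorem~\ref{thm} applies to Mignot's open set whether one removes only $z=0$ or the whole toric boundary.
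\end{rem}

\end{document}
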